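\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{{\mathbb Q}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\Qb{\overline{\mathbb Q}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\SU{{\mathrm{SU}}}
\def\PGL{{\mathrm{PGL}}}
\def\Mat{{\mathrm{Mat}}}
\def\Res{{\mathrm{Res}}}
\def\Gal{{\mathrm{Gal}}}
\def\Frob{{\mathrm{Frob}}}
\def\Gi{{\Gamma^{\mathrm{inn}}}}
\def\Gab{{G_{K^{\mathrm{ab}}}}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cX{{\mathcal X}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
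\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\numberwithin{equation}{section}

\title[A Global Group for Automorphic Galois Images]{A Global Group for the Image of Automorphic Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n$, $n\geq 3$, over a totally real or CM field, whose Satake parameters satisfy no monomial relation. We construct one reductive group over $\QQ$, of unitary type, which describes the $p$-adic Galois image of $\pi$ up to openness at every prime $p$. The hypothesis is necessary. For $n=3,4$ it holds for all $\pi$ of general type, and this settles a conjecture of Shavali in these ranks. If $n$ or the degree of the base field is odd, we show that the group can be given the real form predicted by Hodge theory. No motive is assumed to exist.
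\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

When a compatible family of Galois representations comes from a motive, the Mumford--Tate conjecture predicts that a single reductive group over $\QQ$ controls its image at all primes. An automorphic representation also gives a compatible family. In general, however, no motive is known behind it, so there is no Betti cohomology in which to look for this group. Our aim is to build the group from the Galois representations alone.

For $\GL_2$, the work of Serre \cite{Ser72}, Ribet \cite{Rib80}, Momose \cite{Mom} and Nekov\'a\v{r} \cite{Nek} describes the image in terms of inner-twists. Shavali \cite{Sha25} added outer-twists and treated a representation $\pi$ of $\GL_3$ over a totally real field $K$ that is neither self-twist nor essentially self-dual. Let $F$ be the field fixed by all these extra-twists, and write $k_p=k\otimes_\QQ\QQ_p$ for a number field $k$. His main theorem gives, separately for each $p$, a form $H_p$ of $\SL_3$ over $F_p$ and a finite extension $L/K$ such that the image of $G_L$ is open in $H_p(F_p)\cdot\QQ_p^\times$. He conjectured \cite[\S4.3]{Sha25} that for every $n$, and every $\pi$ of general type (roughly, not a functorial transfer), one group $H$ over $F$ and one field $L$ work for all $p$. His later paper \cite{Sha26} constructs the groups $H_p$ for $\GL_4$ and leaves the existence of $H$ open. The closest global results are those of Hui \cite{HuiR}, who constructs common forms of monodromy groups over function fields, and over number fields under an ordinariness hypothesis, and of B\"ockle and Hui \cite{BH26}, who construct a common form of the maximal potentially abelian quotients.

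We now fix the setting of the whole paper. Let $K$ be totally real or CM, let $n\geq 3$, and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\AA_K)$ with Hecke field $E$ and motivic weight $w$. Let
$$\rho_p:G_K\longrightarrow\GL_n(E\otimes_\QQ\Qb_p)$$
be its $p$-adic Galois representation. Let $F\subseteq M\subseteq E$ be the fields fixed by all extra-twists and by the inner-twists, respectively. At an unramified place $v$, with residue field of size $q_v$, let $\alpha_{v,1},\dots,\alpha_{v,n}$ be the Satake parameters of $\pi_v\otimes|\det|^{(1-n)/2}$.

\begin{defi}
Let $e_1,\dots,e_n$ be integers, not all equal, and let $\psi$ be an algebraic Hecke character of $K$. The corresponding \textbf{monomial relation} holds at $v$ if $\prod_i\alpha_{v,i}^{e_i}=\psi(v)$ for some ordering of the $\alpha_{v,i}$. We call $\pi$ \textbf{free} if each monomial relation holds only on a set of places of density zero.
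\end{defi}

\begin{theo}\label{main}
Assume that $\pi$ is free. Then $M$ is a CM field with maximal totally real subfield $F$. There exist a central simple $M$-algebra $B$ of degree $n$ with a unitary involution $*$ over $F$, a $\QQ$-torus $Z\subseteq\Res^E_\QQ\Gm$ and a finite extension $L/K$, all independent of $p$, with the following property. Put
$$H=\SU(B,*),\qquad G=(\Res^F_\QQ H)\cdot Z\subseteq(B\otimes_ME)^\times.$$
For every prime $p$ there is an isomorphism of $E\otimes_\QQ\Qb_p$-algebras between $(B\otimes_ME)\otimes_\QQ\Qb_p$ and $\Mat_n(E\otimes_\QQ\Qb_p)$ under which
\begin{enumerate}
\item $\rho_p(\Gab)$ is an open subgroup of $H(F_p)$;
\item $\rho_p(G_L)$ is an open subgroup of $G(\QQ_p)$.
\end{enumerate}
If $K$ is totally real, then $Z=\Gm$ for $w\neq0$ and $Z=1$ for $w=0$. If in addition $n$ is odd, one can take for $H$ the quasi-split group $\SU_n$ of $M/F$.
\end{theo}

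So in the situation of \cite[Theorem 1.1]{Sha25}, all the groups $H_p$ are localizations of the quasi-split $\SU_3$ of $M/F$. The next theorem shows that freeness is necessary for the conclusion, and gives ways to verify it. For totally real $K$, part (a) is known from \cite{BH25,Sha25,Sha26}.

\begin{theo}\label{criteria}
The representation $\pi$ is free if and only if, for one (equivalently, every) component $\rho_\lambda:G_K\to\GL_n(\Qb_p)$ of the family, the Zariski closure of the image contains $\SL_n$. This holds in each of the following cases.
\begin{enumerate}
\item[(a)] $n\in\{3,4\}$, and $\pi$ is not self-twist, not essentially self-dual and, if $K$ is CM, not induced from a character.
\item[(b)] $n$ is prime, $\pi$ satisfies the same three conditions, and some $\rho_\lambda$ is irreducible (for instance, $\pi$ has a supercuspidal component).
\item[(c)] $n$ is arbitrary, $K$ is totally real, $\pi$ is not self-twist, and at one unramified place $v$ the numbers $q_v,\ \alpha_{v,1}/\alpha_{v,n},\dots,\alpha_{v,n-1}/\alpha_{v,n}$ are multiplicatively independent.
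\end{enumerate}
\end{theo}

A Mumford--Tate group must also have the right real form. Once $K$ is embedded in $\CC$, the weights of $\pi$ and of its conjugates prescribe a signature at each real place of $F$, which we call the Hodge signature (Definition \ref{HodgeSig}). For even $n$, the existence of a group with these signatures and the given $p$-adic forms is a reciprocity law which involves all the $\rho_p$ at once.

\begin{theo}\label{recip}
Assume that $\pi$ is free and that one of the following holds:
\begin{enumerate}
\item[(i)] $n$ is odd;
\item[(ii)] $[K:\QQ]$ is odd;
\item[(iii)] $K$ is totally real, $w$ is odd and $M=E$.
\end{enumerate}
Then $(B,*)$ in Theorem \ref{main} can be chosen with the Hodge signature at every real place of $F$, and this choice is unique up to isomorphism.
\end{theo}

When $K$ is totally real of degree prime to $n$, we also compute all local invariants of $(B,*)$ from the characters of the extra-twists (Corollary \ref{formula}).

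These results prove Shavali's conjecture for $n=3$ and $n=4$, and for all free $\pi$ in higher rank. Here extra-twists are taken over the Galois closure of $E$, as in his main theorem. For odd $w$ his group $H(F_p)\cdot\QQ_p^\times$ has to be read as $G(\QQ_p)$; see Remark \ref{literal}. Two things remain open. For $n\geq5$ we do not prove that general type implies free; in \cite[\S4.3]{Sha25} the equivalent statement on $\rho_\lambda$ is derived from functoriality and the irreducibility conjecture. Also, outside the cases of Theorem \ref{recip}, we can only guarantee the Hodge signature at all real places of $F$ but one.

\bigbreak
\noindent\textbf{Methods.} Unitarity of $\pi$ makes every complex conjugation on the coefficients an outer-twist. This equips the $\QQ_p$-algebra $B_p$ spanned by $\rho_p(\Gab)$ with a canonical unitary involution. Openness in $\SU(B_p,*)$ follows from Goursat's lemma, as in the work of Ribet and Shavali. To glue the $B_p$ we show that almost all of them are quasi-split. This combines Serre's tame inertia argument with the local-global compatibility theorem of A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW}. What is left is an obstruction in $\ZZ/2\ZZ$, which can be absorbed at a place where nothing is prescribed, a device also used in \cite{HuiR}. To compute the obstruction we adapt Ribet's crossed product description of endomorphism algebras \cite{Rib80,Rib92}, with a line in the Hodge--Tate decomposition in place of the Lie algebra of an abelian variety. Reciprocity laws of a similar kind were conjectured over finite fields by Drinfeld \cite{Dri}.

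\bigbreak
\noindent\textbf{The structure of this paper.} Section \ref{S2} collects what we need about the compatible family, its extra-twists and unitary groups. Section \ref{S3} determines the image at one prime. In Section \ref{S4} we let the prime vary and prove Theorems \ref{main} and \ref{criteria}. Section \ref{S5} computes the local invariants and proves Theorem \ref{recip}.

\section{Extra-Twists and Unitary Groups}\label{S2}

We view $\Qb$ inside $\CC$. Frobenius elements are geometric, and the cyclotomic character $\epsilon_p$ has Hodge--Tate weight $-1$. The letters $\lambda,\mu$ denote embeddings $\Qb\hookrightarrow\Qb_p$. Let $S$ be the set of finite places where $\pi$ ramifies, and put $P_v(X)=\prod_i(X-\alpha_{v,i})$ for $v\notin S$.

\subsection{The compatible family}
We use the following known results.
\begin{enumerate}
\item[(A1)] (Clozel \cite{Clo90}.) The coefficients of the $P_v$ generate the number field $E$. For $\sigma\in G_\QQ$ there is a regular algebraic cuspidal representation ${}^\sigma\pi$ with polynomials $\sigma P_v$. For $\tau:K\hookrightarrow\Qb$, let $\xi_{\tau,1}\geq\dots\geq\xi_{\tau,n}$ be the weight of $\pi$ and put $\cH_\tau(\pi)=\{\xi_{\tau,i}+n-i\}_i$. There is an integer $w$ with $\cH_{\bar\tau}(\pi)=w-\cH_\tau(\pi)$ for all $\tau$. The formula $\delta(v)=\prod_i\alpha_{v,i}$ defines an algebraic Hecke character with $|\delta(v)|=q_v^{nw/2}$.

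\item[(A2)] (\cite{HLTT,Sch,Var}.) For each $\lambda$ there is a continuous semisimple representation $\rho_\lambda:G_K\to\GL_n(\Qb_p)$, depending only on $\lambda|_E$. At $v\notin S$, $v\nmid p$, it is unramified and $\Frob_v$ has characteristic polynomial $\lambda P_v$. At every $v\nmid p$ it agrees up to semisimplification with the Langlands parameter of $\pi_v\otimes|\det|^{(1-n)/2}$. Hence there is $t\geq1$, independent of $\lambda$, such that all eigenvalues of inertia at places $v\nmid p$ are $t$-th roots of unity.

\item[(A3)] (\cite[Theorem 1.2.1 and Corollary 1.2.2]{AHTW}.) At $v\mid p$ the representation $\rho_\lambda$ is de Rham, and it is crystalline if $v\notin S$. Its Hodge--Tate weights at $\lambda\tau$ are the $n$ distinct integers $\cH_\tau(\pi)$. (For totally real $K$, apply the cited results to a cuspidal base change to a quadratic CM extension in which the places above $p$ split.)

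\item[(A4)] (Caraiani--Le Hung \cite{CLH}.) If $K$ is totally real and $c\in G_K$ is a complex conjugation, then $\tr\rho_\lambda(c)$ is $0$ for even $n$ and $\pm1$ for odd $n$.

\item[(A5)] (\cite[Chapters II and III]{Ser68}.) Every de Rham character of the Galois group of a number field $K'$ is the realization $\psi_\lambda$ of an algebraic Hecke character $\psi$. Its Hodge--Tate weight at an embedding depends only on the restriction of that embedding to the largest subfield of $K'$ that is CM or totally real. If $K'$ has a real place, then $\psi_\lambda$ is a power of $\epsilon_p$ times a character of finite order.
\end{enumerate}
The representation $\rho_p$ is the product of the $\rho_\lambda$ over the embeddings $E\hookrightarrow\Qb_p$. We put $\nu=\epsilon_p^{-w}$. If $K$ is totally real we write $\delta(v)=\omega(v)q_v^{nw/2}$, where $\omega$ has finite order.

\subsection{Complex conjugation as an outer-twist}
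Following \cite{Sha25}, we call $\sigma\in G_\QQ$ an inner-twist if ${}^\sigma\pi\simeq\pi\otimes\chi$ for a Hecke character $\chi$, and an outer-twist if ${}^\sigma\pi\simeq\pi^\vee\otimes\chi$. Comparing infinitesimal characters shows that $\chi$ is algebraic. The inner-twists form a group $\Gi\supseteq G_E$, of index at most $2$ in the group $\Gamma$ of all extra-twists. Their fixed fields are $M$ and $F$. (The field $M$ is called $F^{\mathrm{inn}}$ in \cite{Sha25}.)

\begin{lemma}\label{conj}
Let $\kappa\in G_\QQ$ be any conjugate of complex conjugation. Then $\kappa$ preserves $E$, its restriction to $E$ does not depend on the choice of $\kappa$, and
\begin{equation}\label{unitary}
\rho_{\lambda\kappa}\simeq\rho_\lambda^\vee\otimes\nu\qquad\text{for all }\lambda.
\end{equation}
If $\pi$ is not essentially self-dual, then $M$ is a CM field with maximal totally real subfield $F$.
\end{lemma}
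\begin{proof}
Let $P_v^\dagger\in E[X]$ be the monic polynomial with roots $q_v^w/\alpha_{v,i}$. Each ${}^\sigma\pi$ is cuspidal, hence unitary up to a power of $|\det|$. That power does not depend on $\sigma$, because $|\sigma\delta(v)|=q_v^{nw/2}$. The complex conjugate of a unitary representation is its contragredient, so $\overline{\sigma P_v}=\sigma P_v^\dagger$. This says that $\kappa P_v=P_v^\dagger$ for every $\kappa$, which gives the first three assertions. By strong multiplicity one, every $\kappa$ is an outer-twist. If $\pi$ is not essentially self-dual, every $\kappa$ therefore lies in $\Gamma\setminus\Gi$. So $F$ is totally real and $M$ is a totally imaginary quadratic extension of it.
\end{proof}

\begin{lemma}\label{twists}
The representation $\rho_\mu$ is a twist of $\rho_\lambda$ by a character if and only if $\mu|_M=\lambda|_M$. It is a twist of $\rho_\lambda$ or of $\rho_\lambda^\vee$ if and only if $\mu|_F=\lambda|_F$.
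\end{lemma}
\begin{proof}
Write $\mu=\lambda\sigma$, so that $\rho_\mu$ is the representation attached to ${}^\sigma\pi$ and $\lambda$. If $\rho_\mu\simeq\rho_\lambda\otimes\chi$, then $\chi$ occurs in $\rho_\mu\otimes\rho_\lambda^\vee$ and so is de Rham. By (A5) and strong multiplicity one, $\sigma\in\Gi$. The converse follows from the Chebotarev density theorem. The argument for $\rho_\lambda^\vee$ is the same.
\end{proof}

\subsection{Constructing unitary groups from local data}\label{local}
Let $M/F$ be a CM extension, $u$ a place of $F$, and $M_u=M\otimes_FF_u$. Consider an Azumaya algebra $B_u$ of degree $n$ over $M_u$ with a unitary involution $*$, that is, an involution inducing the non-trivial automorphism of $M_u/F_u$.

If $u$ splits, then $B_u=A\times A^{\mathrm{op}}$ with the exchange involution. We call $(B_u,*)$ quasi-split if $A$ is split. If $u$ does not split, then $B_u$ is a matrix algebra and $*$ is adjoint to a Hermitian form $\Phi$, unique up to a scalar. We call $(B_u,*)$ quasi-split if $\Phi$ has maximal Witt index. At a finite non-split place this is automatic for odd $n$, and for $n=2m$ it means that $(-1)^m\det\Phi$ is a norm from $M_u$.

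For $n=2m$, the discriminant algebra $\cD_u$ is a central simple $F_u$-algebra with a homomorphism $\SU(B_u,*)\to\cD_u^\times$ which becomes the representation $\wedge^m$ of $\SL_n$ over an algebraic closure \cite[\S10.E, \S27.B]{KMRT}. Its Brauer class is $m[A]$ if $u$ splits, and that of the quaternion algebra $(M_u/F_u,(-1)^m\det\Phi)$ otherwise. Thus $\inv\cD_u\in\frac12\ZZ/\ZZ$, and
\begin{equation}\label{realinv}
\inv\cD_u=(m+s)/2\qquad\text{if $u$ is real and $\Phi$ has signature }(r,s).
\end{equation}

\begin{prop}\label{glue}
Suppose given $(B_u,*)$ for every place $u$ of $F$, quasi-split for almost all $u$. If $n$ is odd, these are the localizations of a central simple $M$-algebra with unitary involution. If $n$ is even, this holds if and only if $\sum_u\inv\cD_u=0$. The global algebra with involution is unique up to isomorphism.
\end{prop}
\begin{proof}
This is well known. Such algebras with involution are classified by $H^1(F,P)$, where $P$ is the quasi-split adjoint unitary group. Existence is the exactness of
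$$H^1(F,P)\longrightarrow\bigoplus_uH^1(F_u,P)\longrightarrow\ZZ/\gcd(2,n)\ZZ$$
\cite[Proposition 2.6]{Kot}, with the local maps computed in \cite[\S2]{Clo91}. Uniqueness is the Hasse principle for adjoint groups \cite[Theorem 6.22]{PR}.
\end{proof}

\section{Image of Galois Representations at a Fixed Prime}\label{S3}

In this section we first interpret freeness on the Galois side. We then describe the image of $\rho_p$ by a canonical algebra with involution.

\subsection{Monomial relations and Galois representations}
Let $\cG_\lambda\subseteq\GL_n$ be the Zariski closure of $\rho_\lambda(G_K)$ over $\Qb_p$. It is reductive, since $\rho_\lambda$ is semisimple.

\begin{lemma}\label{Levi}
One of the following holds.
\begin{enumerate}
\item[(i)] There is a non-zero $e\in\ZZ^n$ with $\sum e_i=0$ such that the relation $\prod_i\alpha_{v,i}^{e_i}=1$ holds at every $v\notin S$, $v\nmid p$.
\item[(ii)] There is a decomposition $\Qb_p^n=V_1\oplus\dots\oplus V_r$, whose summands are permuted by $G_K$, such that $\cG_\lambda^\circ\cdot\Gm=\prod_i\GL(V_i)$.
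\end{enumerate}
\end{lemma}
\begin{proof}
Let $T$ be a maximal torus of $\cG_\lambda^\circ\cdot\Gm$, which we may take to be diagonal. If $\dim T<n$, some non-zero character $e\in\ZZ^n$ is trivial on $T$, and $\sum e_i=0$ because $T$ contains the scalars. Let $j$ be the number of components of $\cG_\lambda$. The semisimple part of $\rho_\lambda(\Frob_v)^j$ is conjugate into $T$, so (i) holds with exponents $je$.

If $\dim T=n$, then $\cG_\lambda^\circ\cdot\Gm$ is a connected reductive subgroup of maximal rank in $\GL_n$, hence of the form $\prod_i\GL(V_i)$. It is normalized by $\rho_\lambda(G_K)$, which therefore permutes the $V_i$.
\end{proof}

\begin{prop}\label{free}
The following are equivalent: $\pi$ is free; $\cG_\lambda\supseteq\SL_n$ for every $p$ and every $\lambda$; $\cG_\lambda\supseteq\SL_n$ for one $\lambda$.
\end{prop}
\begin{proof}
Assume that $\pi$ is free and fix $\lambda$. We are in case (ii) of Lemma \ref{Levi}. Suppose that some element of $G_K$ permutes the $V_i$ with a cycle of length $d>1$. By Chebotarev, so does $\Frob_v$ for a set of $v$ of positive density. The eigenvalues of such an element on the sum of the spaces in the cycle are stable under the $d$-th roots of unity. So the relation $\alpha_{v,1}^d\alpha_{v,2}^{-d}=1$ holds on this set, contrary to freeness. Thus every $V_i$ is stable under $G_K$. The character $\det V_1$ is de Rham, so if $r>1$ it gives, by (A5), a monomial relation at almost all places. Hence $r=1$, and taking commutators gives $\cG_\lambda\supseteq\SL_n$.

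Now assume that $\cG_\lambda\supseteq\SL_n$ for one $\lambda$, and fix a monomial relation $(e,\psi)$. If $x_1,\dots,x_n$ denote the eigenvalues of $x\in\GL_n$, then
$$f(x,y)=\prod_{s\in S_n}\Big(y-\prod_ix_{s(i)}^{e_i}\Big)$$
is a regular class function on $\GL_n\times\Gm$. Since the $e_i$ are not all equal, $f$ does not vanish identically on any coset of $\SL_n\times1$. The Zariski closure of the image of $(\rho_\lambda,\psi_\lambda)$ contains its commutator subgroup $\SL_n\times1$, so $f$ vanishes on none of its components. By the algebraic Chebotarev theorem \cite[Theorem 3]{Raj}, the places whose Frobenius lies in the zero locus of $f$ have density zero.
\end{proof}

\subsection{An algebra with involution}
For the rest of this section $\pi$ is free. Since $n\geq3$, Proposition \ref{free} shows that $\pi$ is not essentially self-dual, so $M/F$ is a CM extension. The group $\Gab$ is the closed commutator subgroup of $G_K$, so $\rho_\lambda(\Gab)$ is Zariski dense in $\SL_n$. Let
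$$B_p\subseteq D_p\subseteq\Mat_n(E\otimes_\QQ\Qb_p)$$
be the $\QQ_p$-spans of $\rho_p(\Gab)$ and of $\rho_p(G_K)$.

\begin{prop}\label{algebra}
The algebras $B_p$ and $D_p$ are Azumaya of degree $n$ over $M_p$ and $E_p$, respectively. We have $D_p=B_p\otimes_{M_p}E_p$ and $D_p\otimes_{\QQ_p}\Qb_p=\Mat_n(E\otimes_\QQ\Qb_p)$. The rule
$$\rho_p(g)^*=\nu(g)\rho_p(g)^{-1}$$
defines an involution of $D_p$, which restricts to a unitary involution of $B_p$.
\end{prop}
\begin{proof}
Let $U$ be $G_K$ or $\Gab$. For $s\in\Gal(\Qb_p/\QQ_p)$ we have $s\circ\rho_\lambda\simeq\rho_{s\lambda}$. So the kernel of $\Qb_p[U]\to\prod_\lambda\Mat_n(\Qb_p)$ is Galois stable, and is therefore spanned by its intersection with $\QQ_p[U]$. It follows that $D_p\otimes\Qb_p$ and $B_p\otimes\Qb_p$ are the $\Qb_p$-spans of the respective images.

Each $\rho_\lambda|_U$ is irreducible, so this span is a product of matrix algebras, with one factor for each isomorphism class among the $\rho_\lambda|_U$. For $U=G_K$ the classes correspond to the embeddings of $E$. If $\rho_\lambda$ and $\rho_\mu$ are isomorphic on $\Gab$, then $\mathrm{Hom}_{\Gab}(\rho_\lambda,\rho_\mu)$ is a line on which $G_K$ acts by a character, so they are twists of each other. The converse is clear. By Lemma \ref{twists}, the classes for $U=\Gab$ correspond to the embeddings of $M$.

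A central element of $D_p$ or $B_p$ is a family of scalars $(z_\lambda)$. Taking traces gives $z_{s\lambda}=s(z_\lambda)$, so it lies in $E_p$. In the case of $B_p$, the scalar $z_\lambda$ depends only on $\lambda|_M$, so the element lies in $M_p$. By dimension, the centers are $E_p$ and $M_p$. The remaining assertions about the algebras can now be read off over $\Qb_p$.

Let $x\mapsto x^*$ be the involution of $\QQ_p[G_K]$ with $g^*=\nu(g)g^{-1}$. By \eqref{unitary}, the matrix $\rho_{\lambda\kappa}(x)$ is conjugate to the transpose of $\rho_\lambda(x^*)$. Hence $*$ descends to $D_p$ and acts on $E_p$ by $\kappa$. It clearly preserves $B_p$.
\end{proof}

Put $H_p=\SU(B_p,*)$, a form of $\SL_n$ over $F_p$. Both $\nu$ and $\det\rho_p$ are trivial on $\Gab$, so $\rho_p(\Gab)\subseteq H_p(F_p)$.

\subsection{Openness of the image}
The infinity type of the $E$-valued character $\delta$ is a homomorphism $\Res^K_\QQ\Gm\to\Res^E_\QQ\Gm$. We define $Z$ to be its image. If $K$ is totally real, this homomorphism is $N_{K/\QQ}^{nw/2}$, so $Z$ is as stated in Theorem \ref{main}. Let $\mathbf G_p$ be the Zariski closure of $\rho_p(G_K)$ in the $\QQ_p$-group $D_p^\times$. The next argument follows \cite{Rib80} and \cite[\S3.2]{Sha25}.

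\begin{prop}\label{open}
We have $\mathbf G_p^\circ=(\Res^{F_p}_{\QQ_p}H_p)\cdot Z_{\QQ_p}$. The group $\rho_p(G_K)$ is open in $\mathbf G_p(\QQ_p)$, and $\rho_p(\Gab)$ is open in $H_p(F_p)$.
\end{prop}
\begin{proof}
Write $\mathbf H=\Res^{F_p}_{\QQ_p}H_p$, and let $\mathbf N\subseteq\mathbf H$ be the Zariski closure of $\rho_p(\Gab)$. Choose one $\lambda$ above each embedding of $F$. This identifies $\mathbf H$ over $\Qb_p$ with a product of copies of $\SL_n$, and $\mathbf N$ surjects onto each copy.

Take two of the chosen embeddings $\lambda\neq\mu$. By Goursat's lemma, the image of $\mathbf N$ in the corresponding $\PGL_n\times\PGL_n$ is the whole group or the graph of an automorphism. Such a graph is its own normalizer, so in the second case it contains the image of all of $G_K$. Then $\rho_\mu$ is a twist of $\rho_\lambda$ or of $\rho_\lambda^\vee$, contrary to Lemma \ref{twists}. A subalgebra of a product of simple Lie algebras which surjects onto each pair of factors is the whole product. Hence $\mathbf N=\mathbf H$.

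Let $\mathfrak g$ be the Lie algebra of the $p$-adic Lie group $\rho_p(G_K)$. Its algebraic hull is $\mathrm{Lie}\,\mathbf G_p$, and the two have the same derived algebra \cite[Corollary 7.9]{Bor}. So $[\mathfrak g,\mathfrak g]\supseteq\mathrm{Lie}\,\mathbf H$. As $\rho_p(G_K)/\rho_p(\Gab)$ is abelian, the Lie algebra of $\rho_p(\Gab)$ contains $[\mathfrak g,\mathfrak g]$. This proves the last assertion.

The group $\mathbf G_p$ is reductive and $\mathbf G_p/\mathbf H$ is commutative. So $\mathbf G_p^\circ=\mathbf H\cdot Z'$ for a central torus $Z'$, which lies in $\Res^{E_p}_{\QQ_p}\Gm$ by Schur's lemma. The reduced norm of $\rho_p$ is the $p$-adic realization of $\delta$. By class field theory, its image has a subgroup of finite index that is open in $Z(\QQ_p)$. So the reduced norm maps $Z'$ onto $Z_{\QQ_p}$, and $\mathfrak g$ onto $\mathrm{Lie}\,Z_{\QQ_p}$. On $Z'$ it is the $n$-th power map, whose image is $Z'$. Therefore $Z'=Z_{\QQ_p}$ and $\mathfrak g=\mathrm{Lie}\,\mathbf G_p$.
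\end{proof}

In particular, when $n=3$ and $K$ is totally real, $H_p$ is the group of \cite[Theorem 1.1]{Sha25}.

\section{Image of Automorphic Galois Representations at All Primes}\label{S4}

\subsection{The global group}
To apply Proposition \ref{glue} we need to control $B_p$ for large $p$. Let $\bar\rho_\lambda$ be the semisimplified reduction of $\rho_\lambda$. Results like the following are known for type A monodromy under local conditions \cite[Theorem 1.2]{Hui23}. We give a direct proof of the version we need, by the method of \cite{Ser72}.

\begin{lemma}\label{residual}
Assume that $\pi$ is free. For almost all $p$ and every $\lambda$, the restriction of $\bar\rho_\lambda$ to $\Gab$ is irreducible.
\end{lemma}
\begin{proof}
Let $N\geq1$ bound the absolute values of the elements of all $\cH_\tau(\pi)$. We only consider primes $p>n^2N+1$ which are unramified in $K$ and prime to $S$. By (A3), the representations $\wedge^j\rho_\lambda$ and $\rho_\lambda\otimes\rho_\lambda^\vee$ are crystalline at each $v\mid p$, with weights in $[-nN,nN]$. Fontaine--Laffaille theory \cite{FL} then gives the following.
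\begin{itemize}
\item[($\dagger$)] On inertia at $v$, a one-dimensional subquotient of the reduction of one of these representations is a product of the fundamental characters of $K_v$ with exponents in $[-nN,nN]$.
\end{itemize}

Suppose first that for infinitely many $p$ some $\bar\rho_\lambda$ has a constituent of dimension $j$ with $0<j<n$. Let $\bar\chi$ be its determinant. By (A2), $\bar\chi^t$ is unramified at the finite places not above $p$. By ($\dagger$) and class field theory, there are integers $b_\tau\in[-nN,nN]$ such that
$$\bar\chi^t((x))\equiv\lambda\theta(x),\qquad\text{where }\ \theta(x)=\prod_{\tau:K\hookrightarrow\Qb}\tau(x)^{tb_\tau},$$
for all totally positive $x\in K^\times$ prime to $p$. After passing to an infinite subset of primes, $j$ and the $b_\tau$ are fixed. If $x$ is a totally positive unit, then $\theta(x)\equiv1$ modulo infinitely many primes, so $\theta(x)=1$. Let $h_K$ be the narrow class number. We can then define an algebraic Hecke character by $\psi(\mathfrak a)=\theta(x)$, where $x$ is a totally positive generator of $\mathfrak a^{h_K}$. It reduces to $\bar\chi^{th_K}$. So for each $v\notin S$ the algebraic number
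$$\prod_{|I|=j}\Big(\psi(v)-\prod_{i\in I}\alpha_{v,i}^{th_K}\Big)$$
vanishes modulo infinitely many primes, and is zero. This is a monomial relation at every $v\notin S$, contrary to freeness.

Suppose next that for infinitely many $p$ some $\bar\rho_\lambda$ is irreducible but becomes reducible on $\Gab$. The restriction is semisimple, so it has non-zero endomorphisms of trace zero. The abelian group $G_K/\Gab$ has an eigenvector among them, say with character $\bar\eta$. This eigenvector is not scalar, because $p\nmid n$. By Schur's lemma, $\bar\eta\neq1$ and $\bar\rho_\lambda\simeq\bar\rho_\lambda\otimes\bar\eta$. Taking determinants gives $\bar\eta^n=1$.

Let $v\mid p$ have residue degree $f$. By ($\dagger$), on inertia at $v$ the character $\bar\eta$ is the $b$-th power of a character of order $p^f-1$, where $|b|\leq nN(p^f-1)/(p-1)$. The integer $nb$ is divisible by $p^f-1$ and $|nb|<p^f-1$, so $b=0$. Thus $\bar\eta$ cuts out a cyclic extension of degree dividing $n$, unramified at the finite places outside $S$. There are finitely many such extensions, so one of them, of degree $d>1$, occurs for infinitely many $p$. If $v\notin S$ is inert in it, then $\prod_{i\neq i'}(\alpha_{v,i}^d-\alpha_{v,i'}^d)$ vanishes modulo infinitely many primes, and is zero. This is a monomial relation on a set of positive density, again a contradiction.
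\end{proof}

For a place $\fp\mid p$ of $F$, or $\fP\mid p$ of $M$, we write $B_\fp$ or $B_\fP$ for the corresponding factor of $B_p$.

\begin{prop}\label{quasisplit}
Assume that $\pi$ is free. Then $(B_\fp,*)$ is quasi-split for almost all $\fp$. If $K$ is totally real and $n$ is odd, it is quasi-split for all $\fp$.
\end{prop}
\begin{proof}
Let $p$ be as in Lemma \ref{residual} and unramified in $M$. Let $\fP\mid\fp\mid p$ be induced by $\lambda$, and let $\mathcal O$ be the valuation ring of $M_\fP$. Let $\Lambda\subseteq B_\fP$ be the $\mathcal O$-span of the image of $\Gab$. The reduced trace maps $\Lambda$ to $\mathcal O$. By Burnside's theorem there are $g_1,\dots,g_{n^2}\in\Gab$ whose images under $\bar\rho_\lambda$ form a basis of $\Mat_n(\overline{\mathbb F}_p)$. Then $\det(\tr\rho_\lambda(g_ig_j))$ is a unit, so the images of the $g_i$ form an $\mathcal O$-basis of $\Lambda$. Hence $\Lambda$ is an Azumaya algebra over $\mathcal O$, so $\Lambda=\mathrm{End}(T)$ for a free $\mathcal O$-module $T$. This settles the case where $\fp$ splits in $M$.

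If $\fp$ is inert, let $\Phi$ be a Hermitian form on $T[1/p]$ which induces $*$. Since $\Lambda^*=\Lambda$, the dual lattice of $T$ is stable under $\Lambda$, so it equals $p^jT$ for some $j$. After scaling $\Phi$, the lattice $T$ is self-dual. Then $\pm\det\Phi$ are units, hence norms, and $(B_\fp,*)$ is quasi-split.

Now let $K$ be totally real, $n$ odd and $p$ arbitrary. Take a complex conjugation $c\in G_K$ and put $x=\det(\rho_p(c))\rho_p(c)\in D_p$. If $\rho_\mu=Q(\rho_\lambda\otimes\chi)Q^{-1}$, then
$$x_\mu=\chi(c)^{n+1}Qx_\lambda Q^{-1}=Qx_\lambda Q^{-1}.$$
By the proof of Proposition \ref{algebra}, these equations cut out $B_p\otimes\Qb_p$ inside $D_p\otimes\Qb_p$. So $x\in B_p$. By (A4), the idempotent $(1+x)/2$ has rank $(n\pm1)/2$ in each $B_\fP$. The index of $B_\fP$ divides both this rank and $n$, so $B_\fP$ is split. For odd $n$ this suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
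We have seen that $M/F$ is a CM extension. At the finite places of $F$ take the pairs $(B_\fp,*)$. If $n$ is odd, take any signatures at the real places. If $n$ is even, take any signatures at all real places but one, and use \eqref{realinv} to choose the last one so that $\sum_u\inv\cD_u=0$. Propositions \ref{quasisplit} and \ref{glue} give a pair $(B,*)$ with $(B,*)\otimes_\QQ\QQ_p\simeq(B_p,*)$ over $M_p$ for every $p$. If $K$ is totally real and $n$ is odd, the quasi-split pair has this property.

Proposition \ref{algebra} extends these isomorphisms to $(B\otimes_ME)\otimes_\QQ\QQ_p\simeq D_p$, and then to $\Qb_p$. Proposition \ref{open} gives (1) and identifies $G_{\QQ_p}$ with $\mathbf G_p^\circ$.

The actions of $G_K$ on the spaces $D_p$ by left multiplication form a semisimple $\QQ$-rational compatible family, with characteristic polynomials $N_{E/\QQ}(P_v)^n$ and monodromy groups $\mathbf G_p$. By a theorem of Serre \cite[Proposition 6.14]{LP}, the kernel of $G_K\to\mathbf G_p/\mathbf G_p^\circ$ is independent of $p$. Let $L$ be its fixed field. Then (2) follows from Proposition \ref{open}.
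\end{proof}

Taking $D=B\otimes_ME$, we also obtain the last conjecture of \cite[\S5]{Sha25} for free $\pi$.

\begin{cor}
If $\pi$ is free, there is a central simple $E$-algebra $D$ with $D\otimes_\QQ\QQ_p\simeq D_p$ for every $p$.
\end{cor}

\begin{rem}\label{literal}
Let $K$ be totally real and $w\neq0$, as in \cite{Sha25}, and enlarge $L$ so that $\omega$ is trivial on $G_L$. If $w$ is even and $g\in G_L$, then $\epsilon_p(g)^{w/2}\rho_p(g)\in B_p$ is unitary of reduced norm $1$. So $\rho_p(G_L)$ is an open subgroup of $H(F_p)\cdot\QQ_p^\times$ for all $p$, exactly as conjectured. This covers all odd $n$, since then $w$ is even.

If $w$ is odd, no $L$ independent of $p$ can have this property. Indeed, for large $p\equiv1\pmod n$ there is $g\in G_L$ such that $\epsilon_p(g)$ is a primitive root modulo $p$. Then $\det\rho_p(g)=\epsilon_p(g)^{-nw/2}$ is not an $n$-th power in $\QQ_p^\times$. So one has to use $G(\QQ_p)$.
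\end{rem}

\subsection{The $\GL_3$- and $\GL_4$-cases}
For totally real $K$, the next proposition is due to B\"ockle and Hui \cite{BH25} when $n=3$ and to Shavali \cite{Sha26} when $n=4$. We include a proof that covers CM fields too. Like theirs, it uses the exterior power method of Ramakrishnan and of Calegari and Gee \cite[\S8]{CG}.

\begin{prop}\label{irr}
If $n\in\{3,4\}$ and $\pi$ is not essentially self-dual, then every $\rho_\lambda$ is irreducible.
\end{prop}
\begin{proof}
If $1$ is an eigenvalue of a matrix, then the sum of its even exterior powers and the sum of its odd exterior powers have the same eigenvalues. We use this twice.

Suppose that $\rho_\lambda$ contains a character. By (A3) and (A5), some twist $\pi'$ of $\pi$ has $1$ as a Satake parameter at almost all places. All $\wedge^i\pi'$ are automorphic, by \cite{Kim} when $(n,i)=(4,2)$. By the Jacquet--Shalika classification \cite{JS}, the isobaric sums of the even and of the odd ones have the same cuspidal constituents. For $n=3$ this makes $\pi'$ isomorphic to $\wedge^2\pi'$, which is a twist of $\pi'^\vee$. For $n=4$ the even sum contains the trivial character, while the odd sum consists of two cuspidal representations of $\GL_4$. Both cases are impossible.

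It remains to exclude $n=4$ with two constituents of dimension $2$. Their determinants come from algebraic Hecke characters $\psi$ and $\delta\psi^{-1}$. We claim that $|\psi(v)|=q_v^w$. If not, one of the two has weight at least $2w+1$, so that $\max_i|\alpha_{v,i}|q_v^{-w/2}\geq q_v^{1/4}$ for almost all $v$. Let $a_v$ and $b_v$ be the first two elementary symmetric functions of the $\alpha_{v,i}q_v^{-w/2}$. By unitarity, the other two have absolute values $|a_v|$ and $1$. Hence $|a_v|+|b_v|\gg q_v^{1/4}$ for almost all $v$. But the exterior square of a unitary cuspidal representation of $\GL_4$ is an isobaric sum of unitary cuspidal representations \cite{Kim}. So $\sum_v(|a_v|^2+|b_v|^2)q_v^{-s}$ converges for $s>1$ by Rankin--Selberg theory. This contradiction proves the claim.

Let $V$ be the standard representation of $\GL_4$, evaluated on the $\alpha_{v,i}$, and let $\mathrm{Ad}$ be the trace zero part of $V\otimes V^\vee$. Put $W=\wedge^2V\otimes\psi^{-1}$ and $\eta=\delta\psi^{-2}$. Since $1$ is an eigenvalue on $W$ at almost all places, we get an identity of partial $L$-functions
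\begin{multline*}
\zeta_K(s)\,L(s,\mathrm{Ad}\otimes\eta)\,L(s,\mathrm{Ad}\otimes\eta^2)\,L(s,\eta^3)\\
=L(s,W)\,L(s,W\otimes\eta^2)\,L(s,\mathrm{Sym}^2V\otimes\psi^{-1}\eta)\,L(s,\mathrm{Sym}^2V^\vee\otimes\psi\eta^2).
\end{multline*}
By the claim, all factors are unitarily normalized. Rankin--Selberg $L$-functions do not vanish at $s=1$, and $L(s,\pi\times\pi^\vee)$ has a pole there. So no factor on the left vanishes at $s=1$, and the left side has a pole.

Twisted exterior and symmetric square $L$-functions are meromorphic and do not vanish at $s=1$ \cite{Shah}. For a given twist, their product is the Rankin--Selberg $L$-function of $\pi$ with a twist of $\pi$, or of $\pi^\vee$ with a twist of $\pi^\vee$. This product is holomorphic at $s=1$, because $\pi$ is not essentially self-dual. So every factor on the right is holomorphic at $s=1$, a contradiction.
\end{proof}

We say that $\pi$ is induced from a character if there are an extension $K'/K$ of degree $n$, not necessarily Galois, and an algebraic Hecke character $\psi$ of $K'$, such that $P_v(X)=\prod_{v'\mid v}(X^{f(v'|v)}-\psi(v'))$ for almost all $v$.

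\begin{prop}\label{prime}
Let $n$ be $4$ or an odd prime. Assume that $\pi$ is not self-twist, not essentially self-dual and, if $K$ is CM, not induced from a character. If $\rho_\lambda$ is irreducible, then $\cG_\lambda\supseteq\SL_n$.
\end{prop}
\begin{proof}
The Hodge--Tate weights are distinct, so the action of $\cG_\lambda^\circ$ is multiplicity free. By Clifford theory, $\rho_\lambda$ is induced from a representation of some $G_{K'}$ on which $\cG_\lambda^\circ$ acts irreducibly. The degree $[K':K]$ divides $n$. It is not $2$, because $\pi$ is not self-twist.

Suppose that $[K':K]=n$. Then $\pi$ is induced from a character, so $K$ is totally real. This character has distinct Hodge--Tate weights at the $n$ extensions to $K'$ of an embedding of $K$. By (A5), $K'$ must be a CM field. So $n=4$, and the maximal totally real subfield of $K'$ is quadratic over $K$. Then $\pi$ is self-twist, a contradiction.

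Hence $K'=K$, and the derived group of $\cG_\lambda^\circ$ acts irreducibly. If it preserved a non-zero bilinear form, then $G_K$ would act on the line of such forms by a de Rham character, and $\pi$ would be essentially self-dual. But every proper connected irreducible subgroup of $\SL_n$ preserves such a form. For prime $n$ these subgroups are $\mathrm{Sym}^{n-1}\SL_2$, $\mathrm{SO}_n$ and $G_2\subset\SL_7$ \cite[Theorem 1.6]{Katz}. For $n=4$ they are $\mathrm{Sym}^3\SL_2$, $\mathrm{SO}_4$ and $\mathrm{Sp}_4$.
\end{proof}

\subsection{The $\GL_n$-case}
Over a totally real field, one Hecke polynomial can certify freeness in any rank, with no irreducibility assumption.

\begin{prop}\label{oneplace}
Under the hypotheses of Theorem \ref{criteria}(c), $\pi$ is free.
\end{prop}
\begin{proof}
Choose $\lambda$ with $v\nmid p$. Case (i) of Lemma \ref{Levi} fails at $v$, so we have a decomposition $V_1\oplus\dots\oplus V_r$ as in case (ii). Let $c\in G_K$ be a complex conjugation and put $U=V_1+\rho_\lambda(c)V_1$. The stabilizer of $U$ is open and contains $c$, so its fixed field has a real place. By (A3) and (A5), the character $\det U$ is a power of $\epsilon_p$ times a character of finite order. The same is true of $\det\rho_\lambda$. Evaluating on a suitable power $\Frob_v^j$, we find
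$$\prod_{i\in I}\alpha_{v,i}^j\in q_v^\ZZ,\qquad\prod_{i=1}^n\alpha_{v,i}^j\in q_v^\ZZ,$$
where $|I|=\dim U$. If $|I|<n$, divide the $n$-th power of the first number by the $|I|$-th power of the second. This gives a non-trivial relation between $q_v$ and the $\alpha_{v,i}/\alpha_{v,n}$, contrary to the hypothesis.

So $U$ is the whole space. Either $r=1$, or $r=2$ and $c$ exchanges the two summands. In the second case $\rho_\lambda$ is induced from a quadratic extension, so $\pi$ is self-twist. Hence $r=1$ and $\cG_\lambda\supseteq\SL_n$. Now apply Proposition \ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
The equivalence is Proposition \ref{free}. Cases (a) and (b) follow from Propositions \ref{irr} and \ref{prime}. Note that if $\pi_v$ is supercuspidal and $v\nmid p$, then $\rho_\lambda$ is irreducible by (A2). Case (c) is Proposition \ref{oneplace}.
\end{proof}

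\section{Comparison with the Mumford--Tate Group}\label{S5}

Throughout this section $\pi$ is free. Fix $\tau_0:K\hookrightarrow\Qb$.

\begin{defi}\label{HodgeSig}
Let $u$ be a real place of $F$, given by $\sigma|_F$ with $\sigma\in G_\QQ$. The \textbf{Hodge signature} at $u$ is the unordered pair $(r_u,s_u)$ formed by the numbers of even and of odd elements of $\cH_{\tau_0}({}^\sigma\pi)$.
\end{defi}

Another choice of $\sigma$ replaces ${}^\sigma\pi$ by a twist of itself or of its dual. This translates or reflects $\cH_{\tau_0}({}^\sigma\pi)$, so the pair is well defined. The motivation is that a polarization of the conjectural motive of $\pi$ would give a Hermitian form whose sign on a line of Hodge type $(h,w-h)$ is $(-1)^h$, up to a common factor.

If $K$ is totally real and $n=2m$, then the elements of $\cH_{\tau_0}({}^\sigma\pi)$ have sum $mw$ by (A1). So $s_u\equiv mw\pmod2$, and by \eqref{realinv} the Hodge signature has
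\begin{equation}\label{Hodgeinv}
\inv\cD_u=m(w+1)/2.
\end{equation}

\subsection{Crossed products from extra-twists}
In this subsection $K$ is totally real. We treat two cases together. In each, $\fp$ denotes a finite place of the field $k$.
\begin{enumerate}
\item[(I)] $k=M$, $R_\lambda=\rho_\lambda$ and $A_\fp=B_\fp$.
\item[(II)] $n=2m$, $k=F$, $R_\lambda=\wedge^m\rho_\lambda$, and $A_\fp=\cD_\fp$ is the discriminant algebra of $(B_\fp,*)$.
\end{enumerate}
Let $d=\dim R_\lambda$. In both cases $R_\lambda$ is irreducible on $\Gab$. If $\lambda$ induces $\fp$, we view $k_\fp$ inside $\Qb_p$ through $\lambda$. Then $A_\fp$ is a $k_\fp$-form of $\Mat_d(\Qb_p)$ containing $R_\lambda(\Gab)$, so it is the $k_\fp$-span of $R_\lambda(\Gab)$.

For each $\sigma\in G_k$ there is a character $\psi_\sigma:G_K\to\Qb^\times$ of finite order with
$$R_{\lambda\sigma}\simeq R_\lambda\otimes\lambda\psi_\sigma\qquad\text{for all }\lambda.$$
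Indeed, the character $\chi$ of an inner-twist has weight zero, hence finite order, and we take $\chi$ in case (I) and $\chi^m$ in case (II). In case (II), the group $G_k$ is generated by $\Gi$ and any complex conjugation $\kappa$, and \eqref{unitary} gives
\begin{equation}\label{psikappa}
\psi_\kappa=\omega^{-1}.
\end{equation}
The $\psi_\sigma$ are unique, because $R_\lambda$ is irreducible on $\Gab$. So they satisfy $\psi_{\sigma\sigma'}=\psi_\sigma\cdot\sigma\psi_{\sigma'}$ and depend only on $\sigma|_E$. Let $L_0/K$ be the finite abelian extension which they cut out, and put $\Delta=\Gal(L_0/K)$.

By Hilbert's Theorem 90, for each $g\in\Delta$ we can choose $a(g)\in\Qb^\times$, with $a(1)=1$, such that $\sigma a(g)=\psi_\sigma(g)a(g)$ for all $\sigma\in G_k$. Then
$$z(g,g')=\frac{a(gg')}{a(g)a(g')}$$
is a $2$-cocycle on $\Delta$ with values in $k^\times$. We form the crossed product
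$$\cX=\bigoplus_{g\in\Delta}(L_0\otimes_\QQ k)\,t_g,\qquad t_gx=(g\otimes1)(x)\,t_g,\qquad t_gt_{g'}=z(g,g')\,t_{gg'}.$$
It is an Azumaya algebra over $K\otimes_\QQ k$, and its definition involves no prime $p$.

\begin{prop}\label{crossed}
For every finite place $\fp$ of $k$, the algebras $K\otimes_\QQ A_\fp$ and $\cX\otimes_kk_\fp$ have the same class in $\mathrm{Br}(K\otimes_\QQ k_\fp)$.
\end{prop}
\begin{proof}
Let $\lambda$ induce $\fp$ and write $A=A_\fp$. For $g\in G_K$ put $R'(g)=\lambda(a(g))^{-1}R_\lambda(g)$. Then $R'(g)R'(g')=z(g,g')R'(gg')$.

We first show that $R'(g)\in A$. For $s\in\Gal(\Qb_p/k_\fp)$ write $s\lambda=\lambda\sigma$ with $\sigma\in G_k$. Then $s$ multiplies both $\tr R_\lambda(g)$ and $\lambda(a(g))$ by $\lambda\psi_\sigma(g)$. So $\tr R'(g)\in k_\fp$ for all $g$. For $x\in\Gab$ we have $R'(g)R_\lambda(x)=R'(gx)$, and hence $\tr(R'(g)A)\subseteq k_\fp$. The trace form of $A$ is non-degenerate, so $R'(g)\in A$.

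A factor of $K\otimes_\QQ k_\fp$ is a field $k'=k_\fp\,\tau(K)$ for some $\tau:K\hookrightarrow\Qb_p$. Extend $\tau$ to $\overline K$. This gives a map $G_{k'}\to G_K$. Put $l=k'\,\tau(L_0)$, so that $\Delta'=\Gal(l/k')$ is a subgroup of $\Delta$. The base change of $\cX$ to $k'$ is Brauer equivalent to the crossed product $\cX'$ of $l/k'$ with cocycle $z|_{\Delta'}$.

Let $h$ be the largest Hodge--Tate weight of $R_\lambda$ at $\tau$. It has multiplicity one by (A3); in case (II) it is the sum of the $m$ largest weights of $\rho_\lambda$. For $g\in G_{k'}$ define an operator on $\CC_p(h)\otimes_{k_\fp}A$ by
$$t_g(y\otimes x)=g(y)\otimes R'(g)x.$$
These operators satisfy $t_gt_{g'}=z(g,g')t_{gg'}$. On $G_l$ we have $R'=R_\lambda$, so there they define an action. Let $Y$ be the $l$-vector space of $G_l$-invariants. After a finite extension of scalars, $A$ with left multiplication is a sum of $d$ copies of $R_\lambda$. So the Hodge--Tate decomposition and Galois descent give $\dim_lY=d$.

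The operators $t_g$ preserve $Y$. On $Y$ they are semilinear over $l$ and depend only on the image of $g$ in $\Delta'$. They commute with right multiplication by $A$. Thus $Y$ is a module over the central simple $k'$-algebra
$$\cX'\otimes_{k'}(A\otimes_{k_\fp}k')^{\mathrm{op}}.$$
This algebra has degree $[l:k']\,d=\dim_{k'}Y$. It is therefore split, which proves the proposition.
\end{proof}

Corestriction to $k_\fp$ gives the following formula.

\begin{cor}\label{formula}
We have $[K:\QQ]\cdot\inv A_\fp=\inv_\fp\big(\mathrm{Cor}_{K\otimes k/k}\,\cX\big)$ for every finite place $\fp$ of $k$. If $[K:\QQ]$ is prime to $n$, cases \textup{(I)} and \textup{(II)} of this formula determine all the pairs $(B_p,*)$.
\end{cor}

\subsection{The reciprocity law}

\begin{prop}\label{sum}
Let $n=2m$, and assume \textup{(ii)} or \textup{(iii)} of Theorem \ref{recip}. Then, summing over the finite places of $F$,
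$$\sum_\fp\inv\cD_\fp=[F:\QQ]\cdot\frac{m(w+1)}2\qquad\text{in }\tfrac12\ZZ/\ZZ.$$
\end{prop}
\begin{proof}
Assume that $[K:\QQ]$ is odd. Then $K$ is totally real, and we use the algebra $\cX$ of case (II). The archimedean places of $K\otimes F$ are the pairs $(\tau,u)$ of real places of $K$ and $F$. Let $c\in G_K$ be a complex conjugation at $\tau$, and let $\kappa\in G_F$ be one at $u$. At $(\tau,u)$, the algebra $\cX$ has the class of $(\CC/\RR,z(c,c))$, and $z(c,c)=a(c)^{-2}$. This number is negative at $u$ exactly when $\kappa a(c)=-a(c)$, that is, when $\psi_\kappa(c)=-1$. By \eqref{psikappa} and (A4),
\begin{equation}\label{sign}
\psi_\kappa(c)=\omega(c)=\det\rho_\lambda(c)\cdot\nu(c)^{-m}=(-1)^{m(w+1)}.
\end{equation}
So $\cX$ has invariant $m(w+1)/2$ at each of the $[K:\QQ][F:\QQ]$ archimedean places. The invariants of $\cX$ sum to zero, so Corollary \ref{formula} gives
$$[K:\QQ]\Big(\sum_\fp\inv\cD_\fp+[F:\QQ]\cdot\frac{m(w+1)}2\Big)=0.$$
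All terms lie in $\frac12\ZZ/\ZZ$ and $[K:\QQ]$ is odd, so the formula follows.

Now assume (iii). The right side is zero, and we show that each term on the left is zero. Since $M=E$, we have $B_p=D_p$. So for a complex conjugation $c\in G_K$, the idempotent $x=(1+\rho_p(c))/2$ lies in $B_p$. It has rank $m$ by (A4). If $\fp$ splits in $M$, then the index of each factor of $B_\fp$ divides $m$, so $\inv\cD_\fp=0$. Since $w$ is odd, $\rho_p(c)^*=-\rho_p(c)$, and therefore $x^*x=0$. If $\fp$ does not split, the image of $x$ is thus a totally isotropic subspace of dimension $m$, and again $\inv\cD_\fp=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recip}]
Take the pairs $(B_\fp,*)$ at the finite places and the Hodge signatures at the real places. If $n$ is even, then $\sum_u\inv\cD_u=0$ by \eqref{Hodgeinv} and Proposition \ref{sum}. So in all cases Proposition \ref{glue} gives a global pair $(B,*)$ with these localizations, and the proof of Theorem \ref{main} applies to it.

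Conversely, assertion (1) of Theorem \ref{main} identifies $B\otimes_\QQ\QQ_p$ with the span $B_p$ of $\rho_p(\Gab)$. The involutions agree, since both invert the elements of $\rho_p(\Gab)$. So all localizations of $(B,*)$ are prescribed, and uniqueness follows from Proposition \ref{glue}.
\end{proof}

\begin{exmp}
Let $K=\QQ$, $n=2m$ and $M=E$, and let $f$ be the conductor of $\omega$. In case (I) the algebra $\cX$ is trivial, so $B=\Mat_n(E)$.

In case (II), the field $L_0$ is cut out by $\omega$, and the $a(g)$ lie in $E$ and satisfy $\overline{a(g)}=\omega(g)^{-1}a(g)$. The algebra $\cX$ acts $F$-linearly on $L_0\otimes_\QQ E$, with $t_g$ acting as $g\otimes a(g)^{-1}$. Let $\gamma\in L_0\otimes E$ be the Gauss sum with $(g\otimes1)\gamma=(1\otimes\omega(g))\gamma$. The commutant of $\cX$ is a quaternion algebra. It is generated by $E$ and by the map $x\mapsto\gamma\bar x$, where the bar acts on $E$. The square of this map is $\gamma\bar\gamma=\omega(c)f$. By \eqref{sign}, $\cX$ therefore has the class of $(E/F,(-1)^{m(w+1)}f)$.

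So the group $H$ of Theorem \ref{recip} is the special unitary group of a Hermitian form on $E^n$ with the Hodge signatures and determinant $(-1)^{mw}f$. It fails to be quasi-split at a finite place $\fp$ exactly when $(-1)^{m(w+1)}f$ is not a norm from $E\otimes_FF_\fp$.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AHTW} L. A'Campo, B. Hevesi, J. A. Thorne and D. Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem{BH25} G. B\"ockle and C.-Y. Hui, \emph{Weak abelian direct summands and irreducibility of Galois representations}, Math. Ann. (2025).

\bibitem{BH26} G. B\"ockle and C.-Y. Hui, \emph{On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CG} F. Calegari and T. Gee, \emph{Irreducibility of automorphic Galois representations of $GL(n)$, $n$ at most $5$}, Ann. Inst. Fourier \textbf{63} (2013).

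\bibitem{CLH} A. Caraiani and B. V. Le Hung, \emph{On the image of complex conjugation in certain Galois representations}, Compos. Math. \textbf{152} (2016).

\bibitem{Clo90} L. Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in Automorphic forms, Shimura varieties, and $L$-functions I, Academic Press, 1990.

\bibitem{Clo91} L. Clozel, \emph{Repr\'esentations galoisiennes associ\'ees aux repr\'esentations automorphes autoduales de $GL(n)$}, Publ. Math. IH\'ES \textbf{73} (1991).

\bibitem{Dri} V. Drinfeld, \emph{On the pro-semisimple completion of the fundamental group of a smooth variety over a finite field}, Adv. Math. \textbf{327} (2018).

\bibitem{FL} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{15} (1982).

\bibitem{HLTT} M. Harris, K.-W. Lan, R. Taylor and J. Thorne, \emph{On the rigid cohomology of certain Shimura varieties}, Res. Math. Sci. \textbf{3} (2016).

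\bibitem{Hui23} C.-Y. Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. Lond. Math. Soc. \textbf{108} (2023).

\bibitem{HuiR} C.-Y. Hui, \emph{On the rationality of algebraic monodromy groups of compatible systems}, arXiv:1805.08383.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981).

\bibitem{Katz} N. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. \textbf{124}, 1990.

\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{Kot} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986).

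\bibitem{LP} M. Larsen and R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992).

\bibitem{Mom} F. Momose, \emph{On the $l$-adic representations attached to modular forms}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{28} (1981).

\bibitem{Nek} J. Nekov\'a\v{r}, \emph{Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two}, Canad. J. Math. \textbf{64} (2012).

\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Raj} C. S. Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Int. Math. Res. Not. (1998).

\bibitem{Rib80} K. Ribet, \emph{Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. \textbf{253} (1980).

\bibitem{Rib92} K. Ribet, \emph{Abelian varieties over $\QQ$ and modular forms}, in Algebra and topology 1992, KAIST, 1992.

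\bibitem{Sch} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem{Ser68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem{Shah} F. Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $GL(n)$}, Pacific J. Math. \textbf{181} (1997).

\bibitem{Sha25} A. Shavali, \emph{On the image of automorphic Galois representations}, arXiv:2502.10799.

\bibitem{Sha26} A. Shavali, \emph{Irreducibility and monodromy of automorphic Galois representations of $\GL(4)$}, arXiv:2603.19768.

\bibitem{Var} I. Varma, \emph{Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\neq p$}, Forum Math. Sigma \textbf{12} (2024).

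\end{thebibliography}

\end{document}
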